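\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\SRG}{\operatorname{SRG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the equivalence between centroid-symmetric\\
real equiangular tight frames and certain strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
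An equiangular tight frame (ETF) has centroidal symmetry when its Gram matrix has constant row sums.
Fickus, Jasper, Mixon, Peterson and Watson showed that the real ETFs with this property correspond to the strongly regular graphs with $v=4k-2\lambda-2\mu$, and computed the parameters on both sides.
We give a short, self-contained proof of their full result.
We adjust the diagonal of a graph's sign matrix so that its rows sum to zero, and then evaluate one sum in two ways.
The parameters of the frame can then be read off from that diagonal, with no need to find the spectrum of the graph or to solve a quadratic equation.
\end{abstract}

\section{Introduction}

Let $\bfphi_1,\dotsc,\bfphi_n$ be unit vectors in $\bbR^m$ with $m<n$.
Write $\bfPhi$ for the $m\times n$ matrix with these columns and $\bfG=\bfPhi^*\bfPhi$ for their Gram matrix.
The vectors form an \textit{equiangular tight frame} (ETF) when there are scalars $\alpha$ and $\beta$ such that $\bfPhi\bfPhi^*=\alpha\bfI$ and $|\bfG(i,j)|=\beta$ whenever $i\neq j$.
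Such frames are optimal packings of lines, being the cases of equality in the Welch bound~\cite{Welch74,StrohmerH03}.
Taking traces gives $\alpha=\frac nm$.
Moreover $\bfG^2=\alpha\bfG$, and the diagonal of this equation gives
\begin{equation}
\label{eq.welch}
\alpha-1=(n-1)\beta^2,
\qquad\text{that is,}\qquad
\beta=\bigl[\tfrac{n-m}{m(n-1)}\bigr]^{\frac12}>0.
\end{equation}
The \textit{graph of the ETF} joins distinct indices $i$ and $j$ when $\bfG(i,j)>0$.
With $\bfJ$ denoting the all-ones matrix, its adjacency matrix $\bfA$ is related to $\bfG$ by
\begin{equation}
\label{eq.conversion}
\bfG=2\beta\bfA+(\beta+1)\bfI-\beta\bfJ.
\end{equation}

Fickus, Jasper, Mixon, Peterson and Watson~\cite{FickusJMPW18} call an ETF \textit{centered} if $\bfG\bfone=\bfzero$ and \textit{axial} if $\bfG\bfone=\alpha\bfone$, where $\bfone$ is the all-ones vector.
An ETF of either type has \textit{centroidal symmetry}.
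Their main result, Theorems~4.2 and~4.4 of~\cite{FickusJMPW18}, is that~\eqref{eq.conversion} identifies these ETFs with the strongly regular graphs (SRGs) that satisfy $v=4k-2\lambda-2\mu$.
It also gives explicit formulas in both directions.
This complements the better-known correspondence with SRGs on $n-1$ vertices~\cite{Waldron09}, and has an analogue for two-distance tight frames~\cite{BargGOY15}.
The condition $v=4k-2\lambda-2\mu$ itself is classical in the theory of regular two-graphs; see~\cite{Taylor77} and~\cite[Proposition~10.3.2]{BrouwerH12}.

In this paper, we give a simpler proof of this result.
In the next section, we recall some standard facts and review the existing proofs.
In Section~3, we prove a counting lemma, which is the only combinatorial ingredient we need.
In Section~4, we deduce both directions of the equivalence from it, including all parameter formulas, uniqueness, and the behavior under complements.
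None of our proofs relies on a cited result.

\section{Preliminaries and Motivation}

We use the usual test for recognizing the Gram matrix of an ETF.

\begin{lemma}
\label{lem.gram}
Let $\bfG$ be a real symmetric $n\times n$ matrix, $n\geq2$, with ones on its diagonal and $\pm\beta$ elsewhere, where $\beta>0$.
If $\bfG^2=\alpha\bfG$ for some scalar $\alpha$, then $\bfG$ is the Gram matrix of a real ETF.
\end{lemma}

\begin{proof}
Comparing diagonals gives $\alpha>1$, so $\frac1\alpha\bfG$ is an orthogonal projection, of rank $\frac n\alpha<n$.
Let the rows of $\bfU$ be an orthonormal basis for its range.
Then $\bfPhi=\sqrt{\alpha}\,\bfU$ satisfies $\bfPhi^*\bfPhi=\bfG$ and $\bfPhi\bfPhi^*=\alpha\bfI$.
\end{proof}

For example, if $\bfG$ is the Gram matrix of an ETF, the lemma applies to
\begin{equation}
\label{eq.naimark}
\tilde{\bfG}=\tfrac1{\alpha-1}(\alpha\bfI-\bfG),
\qquad
\tilde{\alpha}=\tfrac{\alpha}{\alpha-1}=\tfrac n{n-m}.
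\end{equation}
The ETFs with Gram matrix $\tilde{\bfG}$ are the \textit{Naimark complements} of the original one.
Note also that if every row of $\bfG$ sums to $\gamma$, then $\bfG^2=\alpha\bfG$ forces $\gamma^2=\alpha\gamma$.
Thus, as observed in~\cite{FickusJMPW18}, an ETF whose Gram matrix has constant row sums is either centered or axial.

\subsection{Strongly regular graphs and the existing proofs}

A $k$-regular graph on $v\geq2$ vertices is an $\SRG(v,k,\lambda,\mu)$ if the number of common neighbors of two distinct vertices is $\lambda$ when they are adjacent and $\mu$ when they are not.
If $0<k<v-1$, the graph determines $\lambda$ and $\mu$.
For a complete or edgeless graph one of the two requirements is vacuous, and we let the corresponding parameter be any real number.
This convention lets the results below include $m=1$ and $m=n-1$.

We know of three routes to the equivalence.
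The one in~\cite{FickusJMPW18} expands the square of~\eqref{eq.conversion}, once for each direction, and matches the coefficients of $\bfA$, $\bfI$ and $\bfJ$.
It then solves a quadratic for $\beta$, and simplifies the root with a lemma derived from $k(k-\lambda-1)=(v-k-1)\mu$.

The other two are shorter, and use the \textit{Seidel matrix} $\bfS=\bfJ-\bfI-2\bfA$.
The spectral route computes the restricted eigenvalues $r$ and $s$ of the SRG, and uses $(k-r)(k-s)=\mu v$ to obtain
\begin{equation*}
[\bfS+(2r+1)\bfI][\bfS+(2s+1)\bfI]=(v-4k+2\lambda+2\mu)\bfJ.
\end{equation*}
See~\cite[Section~2.1]{GreavesIJM20}; Theorem~4.5 of that paper is a finite field version of the equivalence, and a treatment by eigenmatrices is given in~\cite[Section~2]{BannaiBLTY22}.
The two-graph route counts the triples through a given pair of vertices that span an odd number of edges; see~\cite[Section~10.3]{BrouwerH12} or the recent account in~\cite[Section~2.2]{BaileyNS26}.
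That count is quick.
To arrive at frames, one then uses the fact that a two-graph is regular exactly when $\bfS$ has two eigenvalues.
On either route, one finds two eigenvalues as the roots of a quadratic, shifts $\bfS$ by one of them, and decides which of them belongs to $\bfone$.

These steps can be skipped.
The row sum of $\bfS$ is known from the start, so we make the shift by this number \emph{before} doing anything else.
The vanishing row sums then remove the cross terms from the one sum we evaluate, and they dispose of the diagonal entries.
The shifted matrix is also already a multiple of the Gram matrix of the desired frame or of its Naimark complement.

\section{Sign matrices with zero row sums}

Given a $k$-regular graph on $v\geq2$ vertices, define
\begin{equation*}
d=v-2k-1,
\qquad
\bfM(i,j)=\left\{\begin{array}{rl}
d,&\ i=j,\\
1,&\ i\text{ and }j\text{ are adjacent},\\
-1,&\ \text{otherwise}.
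\end{array}\right.
\end{equation*}
This matrix is symmetric, and each of its rows sums to $d+k-(v-k-1)=0$.

\begin{lemma}
\label{lem.count}
For any real $t$, we have $\bfM^2=t\bfM$ if and only if the graph is an $\SRG(v,k,\lambda,\mu)$ with
\begin{equation}
\label{eq.parameters}
\mu=\tfrac{v-t}4,
\qquad
\lambda=2k-\mu-\tfrac v2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i\neq j$, let $\varepsilon=\bfM(i,j)$, and let $c$ be the number of common neighbors of $i$ and $j$.
Since the rows and columns of $\bfM$ sum to zero,
\begin{equation*}
\sum_{l=1}^{v}[\bfM(i,l)-\varepsilon][\bfM(l,j)-\varepsilon]=\bfM^2(i,j)+v.
\end{equation*}
The terms with $l=i$ and $l=j$ vanish.
Any other term is $4$ if $\bfM(i,l)=\bfM(l,j)=-\varepsilon$, and is $0$ otherwise.
So the sum is four times the number of common neighbors when $\varepsilon=-1$, and four times the number of common nonneighbors when $\varepsilon=1$:
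\begin{equation*}
\bfM^2(i,j)+v=\left\{\begin{array}{ll}
4c,&\ \varepsilon=-1,\\
4(v-2k+c),&\ \varepsilon=1.
\end{array}\right.
\end{equation*}
With $\lambda$ and $\mu$ as in~\eqref{eq.parameters}, the equation $\bfM^2(i,j)=t\varepsilon$ therefore says $c=\mu$ in the first case and $c=\lambda$ in the second.
Finally, the rows of $\bfM^2-t\bfM$ sum to zero, so this matrix vanishes as soon as its off-diagonal entries do.
\end{proof}

The ingredients of this lemma have precedents.
If $\bfL=k\bfI-\bfA$ is the Laplacian of the graph, then $\bfM=v\bfI-\bfJ-2\bfL$.
Up to sign, this is the \textit{net Laplacian} of a signed complete graph; see~\cite{GuragainS23}, for example.
The idea of using a Laplacian to count common neighbors of nonadjacent pairs and common nonneighbors of adjacent pairs is due to van Dam and Haemers~\cite{vanDamH98}.
They show that both counts are constant exactly when $\bfL$ has two distinct restricted eigenvalues.
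Lemma~\ref{lem.count} is essentially the regular case of their theorem in which one of these is $\frac v2$.
What we add is the direct evaluation above, and the observation that the whole equivalence can be read off from $\bfM$.

\section{Real ETFs with centroidal symmetry and their graphs}

\subsection{From ETFs to SRGs}

The first half of the equivalence is Theorem~4.2 of~\cite{FickusJMPW18}.

\begin{theorem}
\label{thm.forward}
The graph of a centered or axial ETF of $n$ vectors in $\bbR^m$, $m<n$, is an $\SRG(v,k,\lambda,\mu)$ with $v=n=4k-2\lambda-2\mu$.
Its parameters are
\begin{equation*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{llll}
\text{centered:}
&k=\frac{n-1}2-\frac1{2\beta},
&\lambda=\frac n4-1+\frac{\alpha-4}{4\beta},
&\mu=\frac n4-\frac{\alpha}{4\beta};\\
\text{axial:}
&k=\frac{n-1}2+\frac{\alpha-1}{2\beta},
&\lambda=\frac n4-1+\frac{3\alpha-4}{4\beta},
&\mu=\frac n4+\frac{\alpha}{4\beta}.
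\end{array}
\end{equation*}
Any Naimark complement of this ETF has the other type of symmetry, and its graph is the complement of this SRG.
\end{theorem}

\begin{proof}
Let $\gamma\in\{0,\alpha\}$ be the common row sum of $\bfG$.
The matrix $\frac1\beta(\bfG-\gamma\bfI)$ has zero row sums, a constant diagonal, and $\pm1$ elsewhere.
All of its rows thus have the same number of off-diagonal ones.
This means that the graph is regular and that this matrix is its $\bfM$.
Reading off the diagonal and using $\bfG^2=\alpha\bfG$, we have $\bfM^2=t\bfM$ where
\begin{equation}
\label{eq.dt}
(d,t)=\bigl(\tfrac1\beta,\tfrac\alpha\beta\bigr)\ \text{ if centered},
\qquad
(d,t)=\bigl(-\tfrac{\alpha-1}\beta,-\tfrac\alpha\beta\bigr)\ \text{ if axial}.
\end{equation}
By Lemma~\ref{lem.count}, the graph is an SRG with $v=4k-2\lambda-2\mu$ and
\begin{equation*}
k=\tfrac{n-1}2-\tfrac d2,
\qquad
\mu=\tfrac n4-\tfrac t4,
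\qquad
\lambda=2k-\mu-\tfrac n2=\tfrac n4-1+\tfrac t4-d.
\end{equation*}
Substituting~\eqref{eq.dt} gives the stated values.
Lastly, the off-diagonal signs of the matrix $\tilde{\bfG}$ in~\eqref{eq.naimark} are opposite to those of $\bfG$.
Its rows sum to $\frac{\alpha-\gamma}{\alpha-1}$, which is $\tilde{\alpha}$ when $\gamma=0$ and is $0$ when $\gamma=\alpha$.
\end{proof}

\subsection{From SRGs to ETFs}

The second half is Theorem~4.4 of~\cite{FickusJMPW18}.

\begin{theorem}
\label{thm.converse}
Consider an $\SRG(v,k,\lambda,\mu)$ with $0<k<v-1$ and adjacency matrix $\bfA$, and let $d=v-2k-1$.
Then $v=4k-2\lambda-2\mu$ if and only if, for some $\beta>0$ and some $m$, the matrix~\eqref{eq.conversion} is the Gram matrix of an ETF for $\bbR^m$.
When this holds, $d\neq0$, and $\beta$, $m$ and the type of symmetry are uniquely determined:
\begin{equation*}
\renewcommand{\arraystretch}{1.6}
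\begin{array}{lllll}
d>0:
&\text{centered},
&\beta=\frac1d,
&\alpha=1+\frac{v-1}{d^2},
&m=\frac{vd^2}{v-1+d^2};\\
d<0:
&\text{axial},
&\beta=-\frac d{v-1},
&\alpha=1+\frac{d^2}{v-1},
&m=\frac{v(v-1)}{v-1+d^2}.
\end{array}
\end{equation*}
As maps between adjacency matrices and Gram matrices, this construction and that of Theorem~\ref{thm.forward} are mutually inverse.
\end{theorem}

\begin{proof}
Suppose $v=4k-2\lambda-2\mu$, and let $t=v-4\mu$.
Lemma~\ref{lem.count} gives $\bfM(\bfM-t\bfI)=\bfzero$, and any diagonal entry of this equation reads
\begin{equation}
\label{eq.diagonal}
d(d-t)=-(v-1)<0.
\end{equation}
So one of the matrices $\bfM$ and $\bfM-t\bfI$ has a positive constant diagonal.
Call that matrix $\bfN$, and call its diagonal value $\frac1\beta$.
Then $\beta\bfN$ is the matrix~\eqref{eq.conversion}.
Since $\bfN^2=\pm t\bfN$, it is the Gram matrix of an ETF by Lemma~\ref{lem.gram}.

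Conversely, take any $\beta>0$ for which~\eqref{eq.conversion} is the Gram matrix of an ETF for some $\bbR^m$.
Its row sums are constant because the graph is regular, so the ETF is centered or axial.
Theorem~\ref{thm.forward} then gives $v=4k-2\lambda-2\mu$.
Moreover, \eqref{eq.dt} and~\eqref{eq.welch} give
\begin{equation}
\label{eq.beta}
d=\tfrac1\beta>0\ \text{ if centered},
\qquad
d=-(v-1)\beta<0\ \text{ if axial}.
\end{equation}
Thus $d$ determines both the type of symmetry and $\beta$.
The remaining formulas are $\alpha=1+(v-1)\beta^2$ and $m=\frac v\alpha$.

Finally, the graph of the ETF built from $\bfA$ is $\bfA$ itself.
In the other direction, a centered or axial ETF satisfies~\eqref{eq.conversion} with its own $\beta$ and its own graph, so by the uniqueness of $\beta$ the construction returns its Gram matrix.
\end{proof}

The hypothesis $0<k<v-1$ was used only to know that the graph determines $\lambda$ and $\mu$.
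The correspondence therefore includes complete and edgeless graphs, provided the free parameter is fixed by $v=4k-2\lambda-2\mu$.

As an example, an $\SRG(16,6,2,2)$ has $(d,t)=(3,8)$, so $\frac13\bfM$ is the Gram matrix of a centered ETF of $16$ vectors in $\bbR^6$.
An $\SRG(16,10,6,6)$ has $(d,t)=(-5,-8)$, so $\frac13(\bfM+8\bfI)$ is the Gram matrix of an axial ETF of the same size.

We close by noting that two other identities of~\cite{FickusJMPW18} appear here as by-products.
Substituting $t=v-4\mu$ into~\eqref{eq.diagonal} gives $\mu=\frac k2\frac{v-2k-2}{v-2k-1}$, which the original proof has to derive separately in its Lemma~4.1.
Also, a centered and an axial ETF of the same size have the same $\beta$, so by~\eqref{eq.beta} their values of $d$ have product $-(v-1)$.
This is the relation between centroidal complements in Theorem~4.6 of that paper.

\begin{thebibliography}{99}

\bibitem{BaileyNS26}
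R.~F.~Bailey, G.~P.~Nagy, V.~Smaldore,
Vertex-transitive strongly regular graphs in the switching class of doubly transitive two-graphs,
arXiv:2608.30330 (2026).

\bibitem{BannaiBLTY22}
Ei.~Bannai, Et.~Bannai, C.-Y.~Lee, H.~Tanaka, W.-H.~Yu,
The real equiangular tight frames obtained from rank $3$ graphs,
arXiv:2202.09858 (2022).

\bibitem{BargGOY15}
A.~Barg, A.~Glazyrin, K.~A.~Okoudjou, W.-H.~Yu,
Finite two-distance tight frames,
Linear Algebra Appl.\ 475 (2015) 163--175.

\bibitem{BrouwerH12}
A.~E.~Brouwer, W.~H.~Haemers,
Spectra of Graphs, Springer, New York, 2012.

\bibitem{vanDamH98}
E.~R.~van Dam, W.~H.~Haemers,
Graphs with constant $\mu$ and $\overline{\mu}$,
Discrete Math.\ 182 (1998) 293--307.

\bibitem{FickusJMPW18}
M.~Fickus, J.~Jasper, D.~G.~Mixon, J.~D.~Peterson, C.~E.~Watson,
Equiangular tight frames with centroidal symmetry,
Appl.\ Comput.\ Harmon.\ Anal.\ 44 (2018) 476--496.
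Theorem numbers refer to arXiv:1509.04059.

\bibitem{GreavesIJM20}
G.~R.~W.~Greaves, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon,
Frames over finite fields: Equiangular lines in orthogonal geometry,
arXiv:2012.13642 (2020).

\bibitem{GuragainS23}
S.~Guragain, R.~Srivastava,
Interlacing properties of eigenvalues of Laplacian and net-Laplacian matrix of signed graphs,
arXiv:2310.11907 (2023).

\bibitem{StrohmerH03}
T.~Strohmer, R.~W.~Heath,
Grassmannian frames with applications to coding and communication,
Appl.\ Comput.\ Harmon.\ Anal.\ 14 (2003) 257--275.

\bibitem{Taylor77}
D.~E.~Taylor,
Regular $2$-graphs,
Proc.\ London Math.\ Soc.\ 35 (1977) 257--274.

\bibitem{Waldron09}
S.~Waldron,
On the construction of equiangular frames from graphs,
Linear Algebra Appl.\ 431 (2009) 2228--2242.

\bibitem{Welch74}
L.~R.~Welch,
Lower bounds on the maximum cross correlation of signals,
IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

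\end{thebibliography}

\end{document}
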